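\documentclass[reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title[Partitions with an arbitrary set of parts]{Asymptotics and Tur\'an inequalities for partitions with an arbitrary set of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number $p_A(n)$ of partitions of $n$ into parts from an infinite set $A$, with counting function $A(x)$, assuming neither regular growth nor equidistribution. Using a saddle point method based on the L\'evy measure of the generating function, we prove the Hardy--Ramanujan type formula for $p_A(n)$, with an explicit error, whenever $\gcd A=1$ and $A(x)/\log^2x\to\infty$. The differences of $p_A$ are obtained at the same time. We then determine when $p_A$ is eventually log-concave and, more generally, when its Jensen polynomials of degree $d$ eventually have only real zeros. If $\liminf A(x)/\log^3x>2d/(81\pi^2)$, this is decided, up to one case of equality, by an explicit comparison between the size of $A$ and the parts that a single prime fails to divide. In particular, $p_A$ is eventually log-concave if $\liminf A(x)/\log^3x>4/(81\pi^2)$ and every prime fails to divide at least four parts. Both growth conditions are optimal, including the constant $2d/(81\pi^2)$.
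\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $A$ be an infinite set of positive integers, let $A(x)$ be the number of its elements not exceeding $x$, and let $p_A(n)$ be the number of ways of writing $n$ as an unordered sum of elements of $A$. Our aim is to find out which of the familiar properties of the ordinary partition function belong to $p_A$ for every sufficiently large set $A$, however irregularly it is distributed. We consider the asymptotic formula and the Tur\'an inequalities, and for each we find the exact amount of growth that is needed.

The model for such a result is the theorem of Bateman and Erd\H{o}s \cite{BE}. It says that the $k$-th difference of $p_A$ is eventually positive if and only if the greatest common divisor of $A$ remains equal to $1$ after the removal of any $k$ elements. Nothing else is assumed, and the same is true of Bell's proof \cite{Bell} of their conjecture on the ratio of consecutive differences. Two finer questions have remained without a comparable answer. The first asks for which $A$ the saddle point formula
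\begin{equation}\label{eq:HR}
p_A(n)\sim\frac{e^{ns+\Phi(s)}}{\sqrt{2\pi\Phi''(s)}},\qquad \Phi(s)=-\sum_{a\in A}\log(1-e^{-as}),\qquad -\Phi'(s)=n,
\end{equation}
holds as $n\to\infty$. For $A=\mathbb N$ this is the formula of Hardy and Ramanujan \cite{HR}. The second asks for which $A$ the sequence $p_A$ is eventually log-concave, or more generally for which $A$ the Jensen polynomial
\begin{equation}\label{def:J}
J^{d,n}(X):=\sum_{l=0}^d\binom dl p_A(n+l)X^l
\end{equation}
has only real zeros for all large $n$. The latter property is the Tur\'an inequality of order $d$, and $d=2$ is log-concavity.

On the first question, the classical general theorems are those of Ingham \cite{Ingham}, Meinardus \cite{Mein} and Roth and Szekeres \cite{RS}. They have been extended, among others, in \cite{DT,GS,GSE,Rich}. All these works require $A(x)$ to grow with some regularity, and most also require the parts to be well distributed in an arithmetic sense. Theorem \ref{thm:asymp} dispenses with both. It proves \eqref{eq:HR} as soon as $\gcd A=1$ and $A(x)/\log^2x\to\infty$, and it gives a speed of convergence. Theorem \ref{thm:sharp2} shows that no bound of the form $A(x)\ge c\log^2x$ is enough.

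On the second question, the case $A=\mathbb N$ was settled by Nicolas \cite{Nic} and DeSalvo and Pak \cite{DP} for $d=2$, by Chen, Jia and Wang \cite{CJW} for $d=3$, and by Griffin, Ono, Rolen and Zagier \cite{GORZ} for all $d$. Many other families have since been treated, see for instance \cite{CP,OPR,Zheng}, and the recent work \cite{BBR} gives a general framework for sequences with suitable asymptotic expansions. Gajdzica \cite{Gaj} studied finite collections of parts, for which $p_A$ is a quasi-polynomial. We know of no criterion for general infinite sets. Theorem \ref{thm:turan} provides one for all sets with $\liminf A(x)/\log^3x>2d/(81\pi^2)$, and Theorem \ref{thm:sharp3} shows that this constant cannot be lowered. Thus the two questions have different thresholds.

The method comes from the work of Ascione, Savov and Toaldo \cite{AST} on a different subject, the densities of inverse subordinators. They invert a Laplace transform along the line through a moving saddle point and read off all derivatives from the same integral. Away from the saddle point they bound the integrand by a truncated second moment of the L\'evy measure. Their main hypothesis is a logarithmic lower bound for this moment, whose constant governs how many derivatives may be taken, see \cite[Theorems 3.1 and 3.2]{AST}. We apply this scheme to the L\'evy measure of $\Phi$, with differences in place of derivatives. Their theorems cannot be quoted here, because our measure lives on the integers and an irregular set need not satisfy their comparison between the third and the second derivative of the exponent. What is needed in addition is a control of secondary peaks of the integrand very close to the saddle point. These peaks account for both thresholds.

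Section \ref{sec:prelim} contains the notation and the basic estimates, and Section \ref{sec:main} the results. The proofs occupy Sections \ref{sec:proofA} and \ref{sec:proofB}, and Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

It costs nothing to allow repeated parts, which are then regarded as having different colours. So, throughout, $A$ is an infinite multiset of positive integers, all sums and counts respect multiplicities, and $A(x)\le Cx^\gamma$ for some $\gamma\ge1$. We call $A$ a \emph{set} if it has no repetitions, and then we take $\gamma=1$. For $\operatorname{Re}z>0$,
\[
\sum_{n\ge0}p_A(n)e^{-nz}=e^{\Phi(z)},\qquad \Phi(z)=\sum_{m\ge1}\mu(m)e^{-mz},\qquad \mu(m):=\frac1m\sum_{a\in A,\ a\mid m}a\le A(m).
\]
For $s>0$ put $\mu_s(m):=e^{-ms}\mu(m)$. Then $z\mapsto\Phi(s)-\Phi(s+z)$ is the Bernstein function with L\'evy measure $\mu_s$, and
\[
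P_s(n):=p_A(n)e^{-ns-\Phi(s)}
\]
is the law at time one of the corresponding compound Poisson subordinator. This probabilistic reading of partitions is classical, see e.g.\ \cite{BD}. The mean of $P_s$ is $-\Phi'(s)$, which decreases from $\infty$ to $0$. We write $s_n$ for the solution of $-\Phi'(s_n)=n$, so that $s_n\to0$. The variance is
\begin{equation}\label{def:sigma}
\sigma^2:=\Phi''(s)=\sum_{m\ge1}m^2\mu_s(m)=\frac1{s^2}\sum_{a\in A}h(as),\qquad h(t):=\frac{(t/2)^2}{\sinh^2(t/2)}.
\end{equation}
The function $h$ decreases from $1$ to $0$, and $h(t)\le C(1+t)^2e^{-t}$.

Let $\T=\R/2\pi\Z$, identified with $(-\pi,\pi]$. For an integer $n$ we define $\chi$ and its logarithm by
\begin{equation}\label{def:chi}
\log\chi(\theta):=\Phi(s+i\theta)-\Phi(s)+in\theta=in\theta-\sum_{m\ge1}(1-e^{-im\theta})\mu_s(m).
\end{equation}
Then $|\chi|=e^{-\psi}$, where
\begin{equation}\label{def:psi}
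\psi(\theta):=\sum_{m\ge1}(1-\cos m\theta)\mu_s(m)=\frac12\sum_{a\in A}\log\left(1+\frac{\sin^2(a\theta/2)}{\sinh^2(as/2)}\right).
\end{equation}
Both $\sigma^2$ and $\psi$ are additive in $A$, and we write $\sigma_{A'}^2$ and $\psi_{A'}$ for the contribution of $A'\subset A$. All our results come from the inversion formula
\begin{equation}\label{eq:inv}
p_A(n+l)=\frac{e^{ns+\Phi(s)}}{2\pi}\int_\T\chi(\theta)e^{l(s+i\theta)}\,d\theta,\qquad l\in\Z,
\end{equation}
where $p_A$ vanishes on the negative integers.

The arithmetic of $A$ enters through the index
\[
j=j(A):=\min_{p\text{ prime}}\#\{a\in A:\ p\nmid a\}\in\{0,1,2,\dots,\infty\}.
\]
Thus $\gcd A=1$ means $j\ge1$, and the condition of Bateman and Erd\H{o}s means $j>k$. For $\theta\in\T\setminus\{0\}$ let
\[
A_\theta:=\{a\in A:\ a\theta\notin2\pi\Z\}.
\]
Then $j=\min_{\theta\neq0}\#A_\theta$. Indeed, $A_\theta=A$ if $\theta/2\pi$ is irrational, and $A_\theta\supset A_{2\pi/p}$ if the prime $p$ divides the denominator of $\theta/2\pi$. When $j<\infty$ we put
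\[
\cZ:=\{\theta\in\T\setminus\{0\}:\ \#A_\theta=j\}.
\]
This is a finite symmetric set of rational multiples of $2\pi$, because for $\theta\in\cZ$ one of the $j+1$ smallest parts satisfies $a\theta\in2\pi\Z$.

Finally, we use the abbreviations
\begin{equation}\label{def:LY}
L:=\log\frac1s,\qquad Y:=\frac{(\gamma+5)L}{s}.
\end{equation}
The letters $C$ and $c'$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, may depend on $A$ and on fixed parameters, but not on $s$, $n$ or $\theta$. Unless stated otherwise, limits are taken as $s\to0$.

The following lemma lists the estimates that hold for every $A$.

\begin{lem}\label{lem:basic}
For all sufficiently small $s$:
\begin{enumerate}
\item\label{it:var} $h(1)A(1/s)\le s^2\sigma^2=\int_0^\infty A(t/s)|h'(t)|\,dt\le Cs^{-\gamma}$;
\item\label{it:tail} $\sum_{m>Y}m^3\mu_s(m)\le1$, and consequently $\sum_{a>Y}h(as)\le1$ and $|\Phi'''(s+i\theta)|\le2Y\sigma^2$;
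\item\label{it:quad} $\psi(\theta)\le\sigma^2\theta^2/2$ for all $\theta$, and $\psi(\theta)\ge\sigma^2\theta^2/5$ for $|\theta|\le1/Y$;
\item\label{it:tri} $\sqrt{\psi(\theta-\theta')}\le\sqrt{\psi(\theta)}+\sqrt{\psi(\theta')}$ for all $\theta,\theta'$;
\item\label{it:small} for $0<\epsilon\le1$ and $\theta>0$,
\[
\psi(\theta)\ge\frac12A\left(\frac{\epsilon}{\max\{s,\theta\}}\right)\log\left(1+\Big(1-\frac\epsilon2\Big)\frac{\theta^2}{s^2}\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Item \eqref{it:var} follows from \eqref{def:sigma} and $h(as)=\int_{as}^\infty|h'(t)|\,dt$.

For Item \eqref{it:tail}, note that consecutive terms of $\sum_{m>Y}m^{3+\gamma}e^{-ms}$ have ratio at most $e^{-s/2}$. The sum is therefore $O(s^{-1}Y^{3+\gamma}e^{-Ys})=O(sL^{3+\gamma})$, which gives the first claim. The parts $a>Y$ contribute to $\mu_s(m)$ only for $m>Y$, whence the second. Lastly, $|\Phi'''(s+i\theta)|\le\sum_m m^3\mu_s(m)\le Y\sigma^2+1$.

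Item \eqref{it:quad} follows from $1-\cos y\le y^2/2$, from $1-\cos y\ge2y^2/5$ for $|y|\le1$, and from $\sum_{m\le Y}m^2\mu_s(m)\ge\sigma^2/2$. Item \eqref{it:tri} is the triangle inequality, since $\sqrt{2\psi(\theta)}$ is the norm of $m\mapsto 1-e^{im\theta}$ in $L^2(\mu_s)$.

For Item \eqref{it:small}, keep in \eqref{def:psi} only the parts with $a\max\{s,\theta\}\le\epsilon$. These satisfy $\sin(a\theta/2)\ge(1-\epsilon^2/24)a\theta/2$ and $\sinh(as/2)\le(1+\epsilon^2/20)as/2$.
\end{proof}

\begin{rmk}
The lower bound in Item \eqref{it:quad} is the truncated second moment bound of \cite{AST}. Item \eqref{it:tail} replaces their hypothesis on the third derivative. It loses a factor $L$, but it needs no assumption. The use of Item \eqref{it:tri} to control the level sets of $\psi$, as in the next result, goes back to Hal\'asz \cite{Hal}.
\end{rmk}

The next proposition says that no peak of $|\chi|$ is much wider than the central one.

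\begin{prop}\label{prop:interval}
Let $0<\eta<1$. For small $s$ and every closed interval $I$ of length at most $1/Y$,
\[
\sigma\int_Ie^{-\psi(\theta)}\,d\theta\le C\exp\Big(-(1-\eta)\min_I\psi\Big).
\]
\end{prop}

\begin{proof}
Let $\theta'$ minimize $\psi$ on $I$. By Items \eqref{it:quad} and \eqref{it:tri} of Lemma \ref{lem:basic}, for $\theta\in I$ we have $\sigma^2(\theta-\theta')^2/5\le\psi(\theta-\theta')\le4\psi(\theta)$. Hence $\psi(\theta)\ge(1-\eta)\psi(\theta')+\eta\sigma^2(\theta-\theta')^2/20$, and it remains to integrate.
\end{proof}

\section{Main results concerning partition functions and their differences}\label{sec:main}

We first give the asymptotic formula and then the Tur\'an inequalities. Each theorem is followed by one showing that its growth condition is optimal.

\subsection{Behaviour at infinity of the partition function and of its differences}\label{subsec:A}

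Write $\nabla p_A(n)=p_A(n)-p_A(n-1)$. The only analytic condition in this part is
\begin{equation}\label{cond:A}
\lim_{x\to\infty}\frac{A(x)}{\log^2x}=\infty.\tag{$\mathbb A$}
\end{equation}
The proofs are given in Section \ref{sec:proofA}.

\begin{thm}\label{thm:asymp}
Assume \eqref{cond:A}, and let $k$ be an integer with $0\le k<j(A)$. Then, with $s=s_n$ and as $n\to\infty$,
\[
\nabla^kp_A(n)=\frac{s^ke^{ns+\Phi(s)}}{\sqrt{2\pi\Phi''(s)}}\left(1+O\left(s+\frac{\log(1/s)}{\sqrt{A(1/s)}}\right)\right).
\]
In particular, \eqref{eq:HR} holds whenever $\gcd A=1$ and \eqref{cond:A} is satisfied.
\end{thm}

\begin{rmk}
The condition $k<j(A)$ cannot be weakened. If a set $A$ violates it, then $\nabla^kp_A$ is not eventually positive, by the theorem of \cite{BE} quoted in Section \ref{sec:intro}.
\end{rmk}

\begin{thm}\label{thm:sharp2}
For every $c>0$ there is a set $A$ with $j(A)=\infty$ and $\liminf_{x\to\infty}A(x)/\log^2x=c$ for which \eqref{eq:HR} is false.
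\end{thm}

\subsubsection{Discussion and comparison with earlier results}
Meinardus' theorem \cite{Mein} and its extensions \cite{DT,GSE} assume an analytic continuation of the Dirichlet series $\sum_{a\in A}a^{-z}$. Roth and Szekeres \cite{RS} assume that $\log A(x)/\log x$ has a positive limit, together with an equidistribution condition. The closest earlier result is that of Richmond \cite{Rich}. He reduced the arithmetic hypothesis to the condition of Bateman and Erd\H{o}s, but kept regularity hypotheses, which hold for example when $A(2x)=O(A(x))$.

Some oscillation is permitted in \cite{GS} and, for a related model, in \cite{FG}. There the growth may vary between two powers whose exponents have ratio less than $3/2$. This restriction arises when an upper bound for the third cumulant is compared with a separate lower bound for the variance. Item \eqref{it:tail} of Lemma \ref{lem:basic} compares the two directly, and the restriction disappears.

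Under their stronger hypotheses, several of these works give more explicit main terms or better errors than ours. Regular sets that are too sparse for \eqref{cond:A} may also satisfy \eqref{eq:HR}. Theorem \ref{thm:sharp2} shows that in this range size alone no longer decides the matter.

\subsection{Log-concavity and the zeros of Jensen polynomials}\label{subsec:B}

Fix $d\ge2$. We call a real polynomial \emph{hyperbolic} if all its zeros are real. The growth condition is now
\begin{equation}\label{cond:B}
\text{either $A$ is a set and }\liminf_{x\to\infty}\frac{A(x)}{\log^3x}>\frac{2d}{81\pi^2},\qquad\text{or }\lim_{x\to\infty}\frac{A(x)}{\log^3x}=\infty.\tag{$\mathbb B_d$}
\end{equation}
The proofs are given in Section \ref{sec:proofB}.

Let $\He_d(x)=(2\pi)^{-1/2}\int_\R(x-it)^de^{-t^2/2}\,dt$ be the Hermite polynomial, and let $H_d$ be the set of real $u$ for which $\He_d+u$ is hyperbolic. The zeros of $\He_d$ are real and simple. Inspecting its critical values, one sees that $H_d$ is a closed interval, bounded above, with $0$ in its interior, and that $\He_d+u$ has simple zeros for $u$ in the interior. For example, $H_2=(-\infty,1]$.

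If $1\le j<\infty$, we set
\begin{equation}\label{def:W}
W(n):=\sum_{\theta\in\cZ}e^{in\theta}(1-e^{i\theta})^d\prod_{a\in A_\theta}\frac{a}{1-e^{-ia\theta}}.
\end{equation}
This is a real periodic sequence with mean zero. It is not identically zero, since distinct characters are linearly independent, so it takes both signs. We define
\[
\tau:=\max\{t\ge0:\ tW(n)\in H_d\text{ for all }n\}\in(0,\infty),\qquad \Xi:=\limsup_{s\to0}s^j\sigma^d\in[0,\infty].
\]
If $j=\infty$, we put $\tau:=\infty$ and $\Xi:=0$.

\begin{thm}\label{thm:turan}
Let $d\ge2$ and $\gcd A=1$, and assume \eqref{cond:B}.
\begin{itemize}
\item[$(i)$] If $\Xi<\tau$, then $J^{d,n}$ has $d$ distinct real zeros for all large $n$. If moreover $\Xi=0$, then, with $s=s_n$ and coefficientwise,
\[
\lim_{n\to\infty}\sqrt{2\pi}\,\sigma^{d+1}e^{-ns-\Phi(s)}J^{d,n}\Big(e^{-s}\Big(\frac x\sigma-1\Big)\Big)=\He_d(x).
\]
\item[$(ii)$] If $\Xi>\tau$, then $J^{d,n}$ has non-real zeros for infinitely many $n$.
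\end{itemize}
\end{thm}

In most cases $\Xi$ is $0$ or $\infty$, and the criterion can be read from the counting function.

\begin{coro}\label{cor:count}
Under the assumptions of Theorem \ref{thm:turan}, the following statements hold.
\begin{itemize}
\item[$(i)$] If $j=\infty$, or if $A(x)=o(x^{2j/d-2})$, then $J^{d,n}$ is hyperbolic for all large $n$.
\item[$(ii)$] If $j<\infty$ and $A(x)/x^{2j/d-2}$ is unbounded, in particular if $j\le d$, then $J^{d,n}$ is not hyperbolic for infinitely many $n$.
\end{itemize}
Consequently, if $A(x)/\log^3x\to\infty$, then $p_A$ eventually satisfies the Tur\'an inequality of each order if and only if every prime fails to divide infinitely many parts.
\end{coro}

\begin{coro}\label{cor:logconcave}
Let $A$ be a set with $\gcd A=1$ and $\liminf_{x\to\infty}A(x)/\log^3x>4/(81\pi^2)$. If $j\ge4$, or if $j=3$ and $A$ has density zero, then
\[
p_A(n)^2>p_A(n-1)p_A(n+1)\qquad\text{for all large }n.
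\]
If $j\le2$, the reverse strict inequality holds for infinitely many $n$.
\end{coro}

The constant in \eqref{cond:B} is best possible for every $d$.

\begin{thm}\label{thm:sharp3}
Let $d\ge2$ and $0<c<2d/(81\pi^2)$. There is a set $A$ with $j(A)=\infty$ and $\liminf_{x\to\infty}A(x)/\log^3x=c$ such that $J^{d,n}$ has non-real zeros for infinitely many $n$.
\end{thm}

\subsubsection{Discussion and comparison with earlier results}
The idea of proving hyperbolicity through convergence to Hermite polynomials is due to Griffin, Ono, Rolen and Zagier \cite{GORZ}. In \cite{GORZ}, and in its extension \cite{BBR}, the input is a precise asymptotic expansion of the sequence. In our notation, one needs to know $p_A(n+l)/p_A(n)$ with error $o(\sigma^{-d})$. For a general set no such expansion is given in advance, and the error in Theorem \ref{thm:asymp} is far too large to supply one. We therefore place the whole polynomial under the integral sign in \eqref{eq:inv}, as is done with derivatives in \cite{AST}.

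The loss of accuracy is real. The sets in Theorem \ref{thm:sharp3} satisfy the conclusion of Theorem \ref{thm:asymp} for every $k$, and yet they violate the Tur\'an inequality infinitely often. Our results concern large $n$ only. They do not give the explicit ranges of validity found for particular sequences in \cite{CJW,DP,OPR,Zheng}.

\section{Proofs of results in Subsection \ref{subsec:A}}\label{sec:proofA}

\subsection{Proof of Theorem \ref{thm:asymp}}
In this subsection we assume \eqref{cond:A}. By Item \eqref{it:var} of Lemma \ref{lem:basic},
\begin{equation}\label{def:eps}
\frac Y\sigma=O(\varepsilon),\qquad\text{where}\quad\varepsilon:=\frac{L}{\sqrt{A(1/s)}}\to0.
\end{equation}
For later use we do not insist that $s=s_n$. We only require
\begin{equation}\label{eq:near}
|n+\Phi'(s)|\le Y,
\end{equation}
and all estimates are uniform in such $n$. We split $\T$ at $|\theta|=1/Y$ and at $|\theta|=s$, and begin with the central arc.

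\begin{prop}\label{prop:central}
For every $k\ge0$,
\[
\sigma\int_{|\theta|\le1/Y}|\sigma\theta|^k\big|\chi(\theta)-e^{-\sigma^2\theta^2/2}\big|\,d\theta=O(\varepsilon).
\]
\end{prop}

\begin{proof}
Taylor's formula, Item \eqref{it:tail} of Lemma \ref{lem:basic}, \eqref{def:eps} and \eqref{eq:near} give
\begin{equation}\label{eq:taylor}
\log\chi(t/\sigma)=-\frac{t^2}2+O\big(\varepsilon(|t|+|t|^3)\big).
\end{equation}
For $|t|\le\sigma/Y$, both $|\chi(t/\sigma)|$ and $e^{-t^2/2}$ are at most $e^{-t^2/5}$, by Item \eqref{it:quad}. The claim follows from the inequality $|e^u-e^v|\le|u-v|\max\{|e^u|,|e^v|\}$.
\end{proof}

\begin{prop}\label{prop:middle}
We have
\begin{equation}\label{eq:middle}
\sigma\int_{1/Y\le|\theta|\le s}e^{-\psi(\theta)}\,d\theta=O(\varepsilon).
\end{equation}
Moreover, for every $K>0$ there is $\theta_0>0$ such that $\psi(\theta)\ge KL$ for $s\le|\theta|\le\theta_0$ and all small $s$.
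\end{prop}

\begin{proof}
We use Item \eqref{it:small} of Lemma \ref{lem:basic} with $\epsilon=1$. For $0<\theta\le s$ it gives
\begin{equation}\label{eq:psilow}
\psi(\theta)\ge\frac{A(1/s)}6\,\frac{\theta^2}{s^2}.
\end{equation}
Hence $\psi\ge c'l^2\varepsilon^{-2}$ on $[l/Y,(l+1)/Y]\cap[0,s]$. Proposition \ref{prop:interval} with $\eta=1/2$ bounds the left-hand side of \eqref{eq:middle} by $C\sum_{l\ge1}\exp(-c'l^2\varepsilon^{-2}/2)=O(\varepsilon)$.

For $s\le\theta\le\sqrt s$ we have $\psi(\theta)\ge\frac12A(s^{-1/2})\log\frac32$, which exceeds $KL$ for small $s$ by \eqref{cond:A}. For $\sqrt s\le\theta\le\theta_0$ we have $\psi(\theta)\ge\frac12A(1/\theta_0)\log\frac1{2s}$. It suffices to choose $\theta_0$ with $A(1/\theta_0)\ge3K$.
\end{proof}

The rest of the circle is controlled by finitely many parts, in the spirit of \cite{BE,Rich}.

\begin{prop}\label{prop:outer}
If $j=\infty$, then $\sigma\int_{|\theta|\ge s}e^{-\psi(\theta)}\,d\theta=O(s^K)$ for every $K$. If $1\le j<\infty$, this quantity is $O(s^j)$, and it becomes $o(s^j)$ when the arcs $|\theta-\theta_*|\le1/Y$, $\theta_*\in\cZ$, are removed from the range of integration.
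\end{prop}

\begin{proof}
Recall that $\sigma\le Cs^{-1-\gamma/2}$. By compactness, it is enough to find for each $\theta_*\in\T$ a neighbourhood, independent of $s$, whose contribution obeys the stated bounds. For $\theta_*=0$ this is Proposition \ref{prop:middle} with $K$ large.

Let $\theta_*\ne0$. Each fixed $a\in A_{\theta_*}$ contributes at least $L-C$ to \eqref{def:psi} in a neighbourhood of $\theta_*$. If $A_{\theta_*}$ is infinite, we use a large finite number of its elements. This gives a contribution $O(s^K)$ with $K$ as large as we wish.

Suppose that $j_*:=\#A_{\theta_*}$ is finite, and put $A^*=A\setminus A_{\theta_*}$. Since $\psi_{A^*}$ has period $\theta_*$, for $|\theta|\le\theta_0$ with $\theta_0$ small we have
\[
\psi(\theta_*+\theta)\ge j_*L-C+\psi_{A^*}(\theta).
\]
The multiset $A^*$ satisfies \eqref{cond:A} with the same $\gamma$. Also $\sigma_{A^*}\sim\sigma$, because $0\le s^2(\sigma^2-\sigma_{A^*}^2)\le j_*$ and $s\sigma\to\infty$. Apply Item \eqref{it:quad} of Lemma \ref{lem:basic} and Proposition \ref{prop:middle} to $A^*$, decreasing $\theta_0$ if necessary. We find that $\sigma\int e^{-\psi_{A^*}}$ is $O(1)$ over $|\theta|\le\theta_0$ and $o(1)$ over $1/Y\le|\theta|\le\theta_0$. So the neighbourhood contributes $O(s^{j_*})$, and $o(s^{j_*})$ once the arc $|\theta-\theta_*|\le 1/Y$ is removed. As $j_*\ge j+1$ for $\theta_*\notin\cZ$, the proof is complete.
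\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By \eqref{eq:inv},
\[
\frac{\sqrt{2\pi}\,\sigma}{s^ke^{ns+\Phi(s)}}\nabla^kp_A(n)=\frac\sigma{\sqrt{2\pi}}\int_\T\chi(\theta)\left(\frac{1-e^{-s-i\theta}}{s}\right)^kd\theta.
\]
For $|\theta|\le s$ the last factor is bounded and equals $1+O(s+|\theta|/s)$. Since $1/(s\sigma)=O(\varepsilon)$, Proposition \ref{prop:central} shows that the arc $|\theta|\le1/Y$ contributes $1+O(s+\varepsilon)$. The range $1/Y\le|\theta|\le s$ contributes $O(\varepsilon)$ by \eqref{eq:middle}. For $|\theta|\ge s$ the last factor is $O(s^{-k})$. As $j\ge k+1$, Proposition \ref{prop:outer} shows that this range contributes $O(s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp2}}
One construction serves for both Theorem \ref{thm:sharp2} and Theorem \ref{thm:sharp3}. Fix $\nu\in\{2,3\}$, $c>0$ and $0<\varrho<2/9$. Choose integers $M_r\ge2$ with $M_{r+1}\ge e^{2M_r}$, and define the set
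\begin{equation}\label{def:example}
A:=\Big\{\big\lfloor e^{(l/c)^{1/\nu}}\big\rfloor:\ l\ge1\Big\}\cup\bigcup_{r\ge1}I_r,\qquad I_r:=\big\{a\in\Z:\ M_r<a\le M_r+M_r^{2/3+\varrho}\big\}.
\end{equation}
It contains arbitrarily long runs of consecutive integers, so $j(A)=\infty$. The first set in the union has counting function asymptotic to $c\log^\nu x$.

We now write $M=M_r$, $I=I_r$ and $A'=A\setminus I$, and let $r\to\infty$. The earlier blocks have at most $\log M$ elements in total, and the later ones begin after $e^{2M}$. Hence
\begin{equation}\label{eq:Aprime}
A'(x)\sim c\log^\nu x\qquad\text{uniformly for }\sqrt M\le x\le M^2.
\end{equation}
In particular, $\liminf_{x\to\infty}A(x)/\log^\nu x=c$.

\begin{lem}\label{lem:example}
Let $s=2\log M/(3M)$ and $\theta_*=2\pi/M$. Then, as $r\to\infty$,
\[
Y\sim9M,\qquad\sigma_{A'}^2=O(M^2L),\qquad\sigma\sim M^{1+\varrho/2},\qquad\psi(\theta_*)\sim\frac{9\pi^2}{2}cL^{\nu-2}.
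\]
\end{lem}

\begin{proof}
We have $L\sim\log M$, which gives the first claim, and $\theta_*/s\sim3\pi/L$. By Item \eqref{it:tail} of Lemma \ref{lem:basic} and \eqref{eq:Aprime},
\begin{equation}\label{eq:varprime}
s^2\sigma_{A'}^2\le A'(Y)+1\sim cL^\nu,
\end{equation}
which gives the second. Uniformly in $a\in I$ we have $a\sim M$ and $e^{-as}\sim M^{-2/3}$. Thus
\begin{equation}\label{eq:rate}
\sum_{a\in I}e^{-as}\sim M^\varrho\qquad\text{and}\qquad\sigma_I^2\sim M^{2+\varrho},
\end{equation}
and the third claim follows.

For $a\in I$ we have $|a\theta_*-2\pi|\le2\pi M^{\varrho-1/3}$, so \eqref{def:psi} gives $\psi_I(\theta_*)=O(M^{3\varrho-2/3})=o(1)$. By \eqref{eq:varprime},
\[
\psi_{A'}(\theta_*)\le\tfrac12\sigma_{A'}^2\theta_*^2\le\big(\tfrac92\pi^2c+o(1)\big)L^{\nu-2}.
\]
The matching lower bound follows from \eqref{eq:Aprime} and Item \eqref{it:small} of Lemma \ref{lem:basic}, with $\epsilon$ arbitrarily small.
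\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp2}]
Take \eqref{def:example} with $\nu=2$, and let $s$ and $\theta_*$ be as in Lemma \ref{lem:example}. Suppose that \eqref{eq:HR} holds.

Fix $T>0$. By Item \eqref{it:tail} of Lemma \ref{lem:basic}, the derivative of $\log\Phi''$ is $O(Y)$ on $[s/2,2s]$. Since $Y/\sigma\to0$, we have $\Phi''(s')\sim\sigma^2$ uniformly for $|s'-s|\le2T/\sigma$. Therefore, for integers $n=-\Phi'(s)+t\sigma$ with $|t|\le T$, we have $s_n=s-(t+o(1))/\sigma$. Taylor's formula at $s_n$ then gives
\[
\Phi(s_n)+ns_n-\Phi(s)-ns=-\frac{t^2}2+o(1).
\]
So \eqref{eq:HR} implies that $P_s(n)\sim g(n)$ uniformly for $|t|\le T$, where $g(n):=(\sqrt{2\pi}\sigma)^{-1}e^{-t^2/2}$.

Now $P_s$ has total mass one, $\sum_{n\in\Z}g(n)\to1$, and $T$ is arbitrary. It follows that $\sum_{n\in\Z}|P_s(n)-g(n)|\to0$. Summation by parts gives $\sum_ng(n)e^{-in\theta_*}=O(1/(\sigma\theta_*))=o(1)$. Hence
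\[
e^{-\psi(\theta_*)}=\Big|\sum_nP_s(n)e^{-in\theta_*}\Big|\to0.
\]
This contradicts Lemma \ref{lem:example}, by which $\psi(\theta_*)\to9\pi^2c/2$.
\end{proof}

\section{Proofs of results in Subsection \ref{subsec:B}}\label{sec:proofB}

Every multiset in this section satisfies \eqref{cond:A}, and $n$ always satisfies \eqref{eq:near}. Propositions \ref{prop:central}--\ref{prop:outer} are therefore available. By \eqref{def:J} and \eqref{eq:inv},
\begin{equation}\label{def:G}
G(x):=\sqrt{2\pi}\,\sigma^{d+1}e^{-ns-\Phi(s)}J^{d,n}\Big(e^{-s}\Big(\frac x\sigma-1\Big)\Big)=\sum_{k=0}^d\binom dk\fm_kx^{d-k},
\end{equation}
where
\begin{equation}\label{def:mk}
\fm_k:=\frac\sigma{\sqrt{2\pi}}\int_\T\chi(\theta)w_k(\theta)\,d\theta,\qquad w_k(\theta):=\sigma^k(1-e^{i\theta})^ke^{i(d-k)\theta}.
\end{equation}
The polynomial $G$ is real, and it is hyperbolic exactly when $J^{d,n}$ is. We have $|w_k(t/\sigma)|\le|t|^k$ and $w_k(t/\sigma)\to(-it)^k$. By Proposition \ref{prop:central}, the arc $|\theta|\le1/Y$ thus contributes $\fh_k+o(1)$ to $\fm_k$, where
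\[
\fh_k:=\frac1{\sqrt{2\pi}}\int_\R(-it)^ke^{-t^2/2}\,dt,\qquad\sum_{k=0}^d\binom dk\fh_kx^{d-k}=\He_d(x).
\]

We shall use two standard facts about real polynomials of degree $d$ that converge to a polynomial of degree $d$. If the limit has $d$ distinct real zeros, then eventually so do they. If the limit has a non-real zero, then eventually so do they.

\subsection{Proof of Theorem \ref{thm:turan}}
The weight $w_k$ can be as large as a power of $1/s$ on the range $1/Y\le|\theta|\le s$, so \eqref{eq:middle} is no longer sufficient. The following proposition is the source of the constant in \eqref{cond:B}.

\begin{prop}\label{prop:sharp}
Assume \eqref{cond:B}, and let $\psi_*$ be the minimum of $\psi$ on $[1/Y,s]$. Then
\begin{equation}\label{eq:ratio}
\liminf_{s\to0}\frac{\psi_*}{\log(s\sigma)}>d,
\end{equation}
and consequently
\begin{equation}\label{eq:weighted}
(s\sigma)^d\,\sigma\int_{1/Y\le|\theta|\le s}e^{-\psi(\theta)}\,d\theta\to0.
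\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:psilow}, $\psi_*\ge c'A(1/s)/L^2\ge c'L$. Also $0<\log(s\sigma)=O(L)$. This proves \eqref{eq:ratio} if $A(x)/\log^3x\to\infty$. So let $A$ be a set with
\[
c_0:=\liminf_{x\to\infty}\frac{A(x)}{\log^3x}\in\Big(\frac{2d}{81\pi^2},\infty\Big).
\]
Let $\theta\in[1/Y,s]$ satisfy $\psi(\theta)=\psi_*$. Take a sequence $s\to0$ that attains the lower limit in \eqref{eq:ratio}. Passing to a subsequence, we may assume that
\[
\frac{\psi_*}L\to q\in(0,\infty],\qquad\frac{\log(s^2\sigma^2)}L\to\varrho\in[0,1],\qquad\frac{2\pi s}{\theta L}\to\ell\in[0,12\pi].
\]
If $q=\infty$ or $\varrho=0$, the ratio in \eqref{eq:ratio} tends to infinity. We may therefore suppose that $q<\infty$ and $\varrho>0$, so that the ratio tends to $2q/\varrho$.

We first bound $q$ from below. By \eqref{eq:psilow} we have $\theta/s=O(1/L)$, so $\ell>0$. Item \eqref{it:small} of Lemma \ref{lem:basic}, with $\epsilon$ arbitrarily small, now gives
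\begin{equation}\label{eq:q}
q\ge\frac{2\pi^2c_0}{\ell^2}.
\end{equation}

Next we bound $\varrho$ from above. As $\theta\le s$, the quotients in \eqref{def:psi} are at most $1$. Hence
\begin{equation}\label{eq:linear}
\sum_{a\in A}h(as)\frac{\sin^2(a\theta/2)}{(as/2)^2}\le4\psi_*=O(L).
\end{equation}
Fix $0<\epsilon<\varrho/2$ and put $\delta=s^{\varrho/2-\epsilon}$. We split the sum $s^2\sigma^2=\sum_ah(as)$ into four pieces.
\begin{itemize}
\item The parts $a>Y$ contribute at most $1$, by Item \eqref{it:tail} of Lemma \ref{lem:basic}.
\item The parts $a\le\pi/\theta$ satisfy $\sin(a\theta/2)\ge a\theta/\pi$. By \eqref{eq:linear} they contribute $O(Ls^2/\theta^2)=O(L^3)$.
\item The parts $a\le Y$ with $\operatorname{dist}(a\theta,2\pi\Z)\ge\delta$ satisfy $|\sin(a\theta/2)|\ge\delta/\pi$ and $as\le6L$. By \eqref{eq:linear} they contribute $O(L^3\delta^{-2})$.
\item The remaining parts satisfy $2\pi-\delta\le a\theta\le Y\theta=O(1)$, and they lie within $\delta/\theta$ of a multiple of $2\pi/\theta$. Since $A$ has no repetitions, their number is $O(1+\delta/\theta)$, which is at most $s^{\varrho/2-\epsilon-1+o(1)}$. For each of them, $h(as)\le CL^2e^{-(2\pi-\delta)s/\theta}=s^{\ell+o(1)}$.
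\end{itemize}
Altogether,
\[
s^{-\varrho+o(1)}\le s^{-\varrho+2\epsilon+o(1)}+s^{\ell+\varrho/2-\epsilon-1+o(1)}.
\]
The first term on the right is negligible compared with the left-hand side. So $\varrho\le1-\ell-\varrho/2+\epsilon$, and letting $\epsilon\to0$ we obtain $\varrho\le\frac23(1-\ell)$. In particular, $\ell<1$. Combining this with \eqref{eq:q} and with $\ell^2(1-\ell)\le4/27$, we get
\[
\frac{2q}\varrho\ge\frac{6\pi^2c_0}{\ell^2(1-\ell)}\ge\frac{81\pi^2}2c_0>d.
\]
This proves \eqref{eq:ratio}.

Finally, choose $\eta>0$ such that $d\log(s\sigma)\le(1-2\eta)\psi_*$ for small $s$. The interval $[1/Y,s]$ is a union of $O(L)$ intervals of length at most $1/Y$. By Proposition \ref{prop:interval}, the left-hand side of \eqref{eq:weighted} is $O(Le^{-\eta\psi_*})$. This tends to zero because $\psi_*\ge c'L$.
\end{proof}

We also need to evaluate the contribution of a secondary peak. For $\theta_*\in\T$ put
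\[
E(\theta_*):=\sum_{m\ge1}m\,|1-e^{-im\theta_*}|\,\mu_s(m).
\]

\begin{lem}\label{lem:peak}
Let $\theta_*=\theta_*(s)$ satisfy $E(\theta_*)=o(\sigma)$ and $\sigma|\theta_*|\to\infty$, with $|\theta_*|\ge1/Y$. Then, for $0\le k\le d$,
\[
\frac\sigma{\sqrt{2\pi}}\int_{|\theta|\le1/Y}\chi(\theta_*+\theta)w_k(\theta_*+\theta)\,d\theta=\chi(\theta_*)w_k(\theta_*)(1+o(1)).
\]
\end{lem}

\begin{proof}
By \eqref{def:chi},
\[
\big|\log\chi(\theta_*+\theta)-\log\chi(\theta_*)-\log\chi(\theta)\big|=\Big|\sum_{m\ge1}(1-e^{-im\theta_*})(1-e^{-im\theta})\mu_s(m)\Big|\le E(\theta_*)|\theta|.
\]
Put $\theta=t/\sigma$. By \eqref{eq:taylor}, the ratio $\chi(\theta_*+\theta)/\chi(\theta_*)$ tends to $e^{-t^2/2}$. By Item \eqref{it:quad} of Lemma \ref{lem:basic}, its modulus is at most $e^{-t^2/5+|t|}$ on the range of integration. The ratio $w_k(\theta_*+\theta)/w_k(\theta_*)$ is bounded there and tends to $1$ for each fixed $t$. The claim follows by dominated convergence.
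\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
For $|\theta|\le s$ and $k\le d$ we have $|w_k(\theta)|\le(s\sigma)^d$. By Proposition \ref{prop:sharp}, the range $|\theta|\le s$ thus contributes $\fh_k+o(1)$ to $\fm_k$. On the rest of the circle, $|w_k|\le(2\sigma)^k$. If $j=\infty$, Proposition \ref{prop:outer} gives $\fm_k\to\fh_k$. Hence $G\to\He_d$, and the theorem follows in this case.

Let $j<\infty$ and $\theta_*\in\cZ$. Only the parts in $A_{\theta_*}$ contribute to $E(\theta_*)$, so
\[
E(\theta_*)\le2\sum_{a\in A_{\theta_*}}\frac a{e^{as}-1}\le\frac{2j}s=o(\sigma).
\]
Furthermore,
\[
\chi(\theta_*)=e^{in\theta_*}\prod_{a\in A_{\theta_*}}\frac{1-e^{-as}}{1-e^{-as-ia\theta_*}}\sim s^je^{in\theta_*}\prod_{a\in A_{\theta_*}}\frac a{1-e^{-ia\theta_*}}.
\]
Put $\xi:=\sigma s^{j/d}$, and note that $\sigma^ks^j=o(\xi^k)$ for $k<d$. Lemma \ref{lem:peak}, Proposition \ref{prop:outer} and \eqref{def:W} give
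\begin{equation}\label{eq:moments}
\fm_k=\fh_k+o(1+\xi^k)\quad(0\le k<d),\qquad\fm_d=\fh_d+\xi^dW(n)+o(1+\xi^d).
\end{equation}
Consider a sequence of pairs $(s,n)$ along which $W(n)$ has a constant value $W_0$ and $\xi^d\to t\in[0,\infty]$. By \eqref{eq:moments},
\begin{equation}\label{eq:limits}
G(x)\to\He_d(x)+tW_0\quad\text{if }t<\infty,\qquad\xi^{-d}G(\xi y)\to y^d+W_0\quad\text{if }t=\infty.
\end{equation}

Suppose that $\Xi<\tau$, and take $s=s_n$. Every sequence $n\to\infty$ has a subsequence of the above kind with $t<\tau$. Then $tW_0$ lies in the interior of $H_d$, so the limit has $d$ distinct real zeros. If $\Xi=0$, the limit is always $\He_d$. This proves $(i)$.

Suppose that $\Xi>\tau$, and take a sequence $s\to0$ with $\xi^d\to\Xi$. If $\Xi<\infty$, choose a value $W_0$ of $W$ with $\Xi W_0\notin H_d$. If $\Xi=\infty$, choose a value $W_0>0$. As $W$ is periodic and $Y\to\infty$, there are integers $n\to\infty$ that satisfy \eqref{eq:near} and $W(n)=W_0$. In both cases the limit in \eqref{eq:limits} has a non-real zero. This proves $(ii)$.
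\end{proof}

\subsection{Proofs of Corollaries \ref{cor:count} and \ref{cor:logconcave}}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The case $j=\infty$ is part of Theorem \ref{thm:turan}. Let $j<\infty$ and $\kappa=2j/d-2$, so that $(s^j\sigma^d)^{2/d}=s^\kappa\cdot s^2\sigma^2$. We use Item \eqref{it:var} of Lemma \ref{lem:basic}. If $A(x)=o(x^\kappa)$, then $\kappa>0$, and dominated convergence in the integral gives $\Xi=0$. If $A(x)/x^\kappa$ is unbounded, the lower bound gives $\Xi=\infty$. The last assertion follows by taking $d\ge j$ when $j$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:logconcave}]
The discriminant of $J^{2,n-1}$ is $4\big(p_A(n)^2-p_A(n-1)p_A(n+1)\big)$. Since $A(x)\le x$, the hypotheses give $\Xi=0$ in the first case and $\Xi=\infty$ in the second, by the preceding proof. Now apply Theorem \ref{thm:turan} with $d=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp3}}
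Here the secondary peak comes from a block of nearly equal parts, and not from a common divisor.

\begin{proof}[Proof of Theorem \ref{thm:sharp3}]
Choose $\varrho<2/9$ with $9\pi^2c<d\varrho$. Take the set \eqref{def:example} with $\nu=3$, and let $s$ and $\theta_*$ be as in Lemma \ref{lem:example}. Put
\[
\beta:=e^{-\psi(\theta_*)}=M^{-9\pi^2c/2+o(1)},\qquad\Theta:=\sigma|1-e^{i\theta_*}|\sim2\pi M^{\varrho/2},\qquad\xi:=\beta^{1/d}\Theta.
\]
By the choice of $\varrho$ we have $\xi\to\infty$. We evaluate \eqref{def:mk}. The central arc contributes $\fh_k+o(1)$. The range $|\theta|\ge s$ contributes $o(1)$ by Proposition \ref{prop:outer}. Up to complex conjugation, three ranges remain.

\emph{The arc $|\theta-\theta_*|\le1/Y$.} The parts in $A'$ contribute at most $\theta_*\sigma_{A'}^2=O(ML)$ to $E(\theta_*)$. For $a\in I$ and $l\ge1$ we have $|1-e^{-ial\theta_*}|\le2\pi lM^{\varrho-1/3}$. By \eqref{eq:rate}, the parts in $I$ therefore contribute at most
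\[
2\pi M^{\varrho-1/3}\sum_{a\in I}\sum_{l\ge1}ale^{-als}=O\big(M^{2\varrho+2/3}\big).
\]
Both bounds are $o(\sigma)$, because $\sigma\sim M^{1+\varrho/2}$ and $\varrho<2/9$. So Lemma \ref{lem:peak} applies, and this arc contributes $\chi(\theta_*)w_k(\theta_*)(1+o(1))$. The modulus of $\chi(\theta_*)w_k(\theta_*)$ is $\beta\Theta^k$.

\emph{The rest of $[1/Y,\frac32\theta_*]$.} Here $M\theta$ is at distance at least $M/Y\sim1/9$ from $2\pi\Z$, and $a\theta=M\theta+o(1)$ for $a\in I$. By \eqref{eq:rate},
\[
\psi(\theta)\ge\sum_{a\in I}e^{-as}(1-\cos a\theta)\ge c'M^\varrho.
\]
The contribution is therefore $o(1)$.

\emph{The interval $[\frac32\theta_*,s]$.} By \eqref{eq:Aprime} and Item \eqref{it:small} of Lemma \ref{lem:basic} with a small $\epsilon$, we have $\psi(\theta)\ge2\psi(\theta_*)$ on this interval. Also $|w_k|\le(s\sigma)^k\le(CL\Theta)^k$. By Proposition \ref{prop:interval} with $\eta=1/4$, the contribution is $O(L^{k+1}\Theta^k\beta^{3/2})=o(\beta\Theta^k)$.

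It remains to choose $n$. Increasing $n$ by one multiplies $\chi(\theta_*)$ by $e^{2\pi i/M}$, and \eqref{eq:near} leaves us more than $M$ consecutive values. So we can choose $n$ such that the argument of $\chi(\theta_*)w_d(\theta_*)$ tends to zero. Since $\beta\Theta^k=o(\xi^k)$ for $k<d$, we obtain
\[
\fm_0\to1,\qquad\fm_k=o(\xi^k)\quad(0<k<d),\qquad\fm_d\sim2\xi^d.
\]
Hence $\xi^{-d}G(\xi y)\to y^d+2$, which has non-real zeros. Thus $J^{d,n}$ is not hyperbolic for all large $r$, and these $n$ tend to infinity with $r$.
\end{proof}

\section{Examples and Further Remarks}\label{sec:ex}

\subsection{Examples for the results in Subsection \ref{subsec:A}}
Let $A$ consist of the squares together with all the integers in the intervals $[N_r,2N_r]$, where $N_1\ge2$ and $N_{r+1}\ge N_r^3$. Then $\log A(x)/\log x$ oscillates between $1/2$ and $1$, and $A(2x)/A(x)$ is unbounded. So $A$ has none of the forms of regularity mentioned in Subsection \ref{subsec:A}. Nevertheless, $j=\infty$ and \eqref{cond:A} holds, so Theorem \ref{thm:asymp} applies for every $k$. By Corollary \ref{cor:count}, the Tur\'an inequality of each order also holds eventually.

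Only a lower bound for $A(x)$ is required, so our results also apply to sets whose true growth is unknown. Let $A$ be the set of Carmichael numbers. Alford, Granville and Pomerance \cite{AGP} proved that $A(x)>x^{2/7}$ for large $x$. No prime divides more than four of the elements
\[
561,\ 1105,\ 1729,\ 2465,\ 2821,\ 6601,\ 8911,\ 10585,
\]
so $j\ge4$. Hence the number of partitions into Carmichael numbers satisfies \eqref{eq:HR} and, by Corollary \ref{cor:logconcave}, is eventually log-concave.

\subsection{Examples for the results in Subsection \ref{subsec:B}}
We have $j=\infty$ and $A(x)/\log^3x\to\infty$ for ordinary partitions, for partitions into $k$-th powers or into primes, and for $k$-regular partitions. The same holds for plane partitions, where the part $a$ has multiplicity $a$. Corollary \ref{cor:count} gives eventual hyperbolicity in every degree for all of these at once. This includes the corresponding statements in \cite{CP,GORZ,OPR}.

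The constant $\tau$ matters when $j=3$ and $A$ has positive density. Let $\alpha>1$ be irrational, and let
\[
A=\{1,3,5\}\cup\{2\lfloor\alpha l\rfloor:\ l\ge1\}.
\]
The integers $\lfloor\alpha l\rfloor$ visit every residue class infinitely often, so $j=3$ and $\cZ=\{\pi\}$. For $d=2$, formula \eqref{def:W} gives $W(n)=(-1)^n15/2$, and hence $\tau=2/15$. The set has density $1/(2\alpha)$ and $\int_0^\infty h(t)\,dt=\pi^2/3$, so $\Xi=\pi^2/(6\alpha)$. Therefore $p_A$ is eventually log-concave if $\alpha>5\pi^2/4$, and it is not if $\alpha<5\pi^2/4$.

Two boundary cases are not decided here, namely $\Xi=\tau$ and $\liminf A(x)/\log^3x=2d/(81\pi^2)$. Below the two thresholds, Theorems \ref{thm:sharp2} and \ref{thm:sharp3} show that lower bounds on the size of $A$ cannot suffice. We do not attempt to classify those sparser sets.

\end{document}
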